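\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{ThmX}{Theorem}
\renewcommand{\theThmX}{\Alph{ThmX}}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\FA}{F_n^A}
\newcommand{\hF}{\widehat F_n^A}
\newcommand{\Fm}{F_n^{\leq a}}
\newcommand{\Fs}{F_n^{\geq a}}
\newcommand{\cov}{\lessdot}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\exc}{exc}

\title[Shellability of conjugation-invariant sets of involutions]{Shellability of the Bruhat order on conjugation-invariant sets of involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

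\begin{document}

\begin{abstract}
Let $\FA$ be the set of involutions in $S_n$ whose number of fixed points belongs to $A$, under the Bruhat order. Hansson determined when $\FA$ is graded. We determine when it is Cohen--Macaulay: apart from the identity, it must consist of all involutions with at most, or of all involutions with at least, a given number of fixed points. Thus some of Hansson's graded posets are not shellable. All the Cohen--Macaulay ones, among them the involutions with exactly one fixed point, are EL-shellable once the identity is adjoined, and we find the homotopy type of each of their intervals. We also show that, for each $n$, at most a bounded number of further sets $A$ can give posets that are EL-shellable in the non-graded sense.

\bigskip
\noindent\textbf{Keywords:} Bruhat order, involution, conjugacy class, EL-shellability, Cohen--Macaulay poset
\end{abstract}

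\maketitle

\section{Introduction}\label{intro}

The Bruhat order on the symmetric group $S_n$ is EL-shellable by a theorem of Edelman~\cite{Edelman}. Incitti~\cite{Incitti} showed that so is the subposet $I_n$ of involutions, and that $I_n$ is Eulerian with rank function $\rho=(\inv+\exc)/2$, where $\inv$ counts inversions and $\exc$ counts exceedances.

The non-empty conjugation-invariant subsets of $I_n$ are the sets
\[
\FA=\{\si\in I_n\mid \text{the number of fixed points of $\si$ belongs to $A$}\},
\]
where, here and below, $A$ is a non-empty set of integers in $[0,n]$ of the same parity as $n$. We write $F_n^a$, $\Fm$, and $\Fs$ for the involutions with exactly, at most, and at least $a$ fixed points. All these sets carry the order induced from $S_n$. The poset $\FA$ has a maximum \cite[Section~3]{Hansson}, so adjoining the identity $e$ gives a bounded poset $\hF=\FA\cup\{e\}$.

Hultman~\cite{Hultman3} showed that $F_n^0$ is graded. His conjecture that $F_n^1$ is graded was confirmed as part of the following classification.

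\begin{ThmX}[Hansson~\cite{Hansson}]\label{H}
The sets $A$ for which $\FA$ is graded are $A=\{n\}$ and those with $A-\{n\}=\{a_1,a_1+2,\ldots,a_2\}$, where $a_1\leq1$, $a_2=n-2$, or $a_1<a_2$.
\end{ThmX}

Much less has been known about shellability. Can, Cherniavsky, and Twelbeck~\cite{CCT} proved that $F_n^0$ is EL-shellable by reversing the order of Incitti's labels. Hansson shortened their proof, and observed that neither Incitti's labelling nor its reverse works for any further $\FA$, trivial cases aside \cite[Section~4]{Hansson}. Later work has generalised $F_n^0$ in other directions. Abdallah, Hansson, and Hultman~\cite{AHH} proved that the open intervals of a class of posets containing the dual of $F_n^0$ are PL balls or spheres, and Hansson and Umutabazi~\cite{HU} proved that the fixed point-free signed involutions are EL-shellable.

We decide shellability for every poset in Theorem~\ref{H}. Call $A$ \emph{one-sided} if $A=\{n\}$, or if $A-\{n\}=\{a_1,a_1+2,\ldots,a_2\}$ with $a_1\leq1$ or $a_2=n-2$. Equivalently, $\hF$ is $\Fm\cup\{e\}$ or $\Fs$ for some $a$. Our main result reads as follows.

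\begin{Thm}\label{MT}
The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is one-sided;
\item[(ii)] $\hF$ is graded and EL-shellable;
\item[(iii)] $\FA$ is Cohen--Macaulay over some field.
\end{enumerate}
\end{Thm}

So in the first two of Hansson's three families, gradedness can be strengthened to EL-shellability. This applies in particular to $F_n^1\cup\{e\}$. The remaining graded posets are not shellable. The smallest of them is $F_8^{\{2,4\}}$, in which the open interval from $(1\;2)(3\;4)$ to $(1\;4)(5\;6)(7\;8)$ consists of two disjoint edges.

For one-sided $A$, the next theorem describes the topology of every interval in $\hF$. Let $c(\tau)$ be the number of $v\in[n]$ such that $\tau(v)<v$ and $\tau([v])=[v]$. This is the number of indecomposable diagonal blocks of size at least two in the matrix of $\tau$.

\begin{Thm}\label{top}
\leavevmode
\begin{enumerate}
\item[(a)] An open interval $(\si,\tau)$ in $\Fm$ or $\Fs$ is a PL sphere if it equals the corresponding interval in $I_n$, and a PL ball otherwise. Its dimension is $\rho(\tau)-\rho(\si)-2$.
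\item[(b)] Let $a=n-2k$ with $k\geq1$, and let $\tau\in\Fm$. The open interval $(e,\tau)$ in $\Fm\cup\{e\}$ is homotopy equivalent to a wedge of $\binom{c(\tau)-1}{k-1}$ spheres of dimension $\rho(\tau)-k-1$.
\end{enumerate}
\end{Thm}

There is a consequence in type $B$. Let $I_n^B$ be the poset of signed involutions, that is, of the elements of $I_{2n}$ that commute with the reverse permutation $w_0$.

\begin{Cor}\label{B}
Every interval in $I_n^B\cap F_{2n}^{\leq a}$ or $I_n^B\cap F_{2n}^{\geq a}$ is graded, of the same rank as the corresponding interval in $I_n^B$, and Cohen--Macaulay over $\mathbb Z_2$.
\end{Cor}

Bj\"orner and Wachs~\cite{BW} extended shellability and EL-shellability to posets that are not graded. One might hope that the sets excluded by Theorem~\ref{H} supply many examples, but there are strong obstructions.

\begin{Thm}\label{nonpure}
Suppose that $A$ is not one-sided.
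\begin{enumerate}
\item[(a)] If $A-\{n\}$ contains two numbers that differ by $2$, then $\FA$ is not sequentially Cohen--Macaulay over any field, and hence not shellable.
\item[(b)] If $A$ contains a number $a$ with $9\leq a\leq n-16$, then $\hF$ is not EL-shellable.
\end{enumerate}
\end{Thm}

Hence the word ``graded'' may be removed from Theorem~\ref{MT}(ii), except possibly for a number of sets $A$ that is bounded independently of $n$.

Section~\ref{notation} contains definitions and the results that we quote. Theorem~\ref{MT} is proved in Section~\ref{proof}, Theorem~\ref{top} and Corollary~\ref{B} in Section~\ref{topology}, and Theorem~\ref{nonpure} in Section~\ref{ng}.

\section{Notation and preliminaries}\label{notation}

All posets are finite, and $\cov$ denotes the covering relation. An \emph{$x$-$y$-chain} is a chain $x=x_0\cov x_1\cov\cdots\cov x_r=y$. Topological statements about a poset refer to its order complex.

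Suppose that the covers of a bounded poset $P$ are labelled by elements of a totally ordered set. An $x$-$y$-chain is \emph{increasing} if its labels, read from the bottom, weakly increase, and \emph{decreasing} if they strictly decrease. The labelling is an \emph{EL-labelling} if for all $x<y$ there is a unique increasing $x$-$y$-chain, and its label sequence lexicographically precedes that of every other $x$-$y$-chain. If such a labelling exists, $P$ is \emph{EL-shellable}. As in \cite{BW}, we do not require $P$ to be graded.

\begin{ThmX}[\cite{Bjorner}, {\cite[Section~5]{BW}}]\label{EL}
A poset with an EL-labelling is shellable, as are its open intervals. The interval $(x,y)$ is homotopy equivalent to a wedge of spheres, with one sphere of dimension $r-2$ for each decreasing $x$-$y$-chain of length $r$.
\end{ThmX}

A simplicial complex is \emph{Cohen--Macaulay} over a field if the link of each face, including the empty face, has reduced homology only in its top dimension. Such a complex is pure. The \emph{pure $d$-skeleton} of a complex is the subcomplex generated by its $d$-dimensional faces, and a complex is \emph{sequentially Cohen--Macaulay} if all its pure skeleta are Cohen--Macaulay. This property follows from shellability, and it passes from a poset to its open intervals; see \cite{BWW}.

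For $\si\in S_n$, put $\si[k,l]=|\{x\leq k\mid\si(x)\geq l\}|$. Then $\si\leq\tau$ in the Bruhat order precisely when $\si[k,l]\leq\tau[k,l]$ for all $k$ and $l$ \cite[Theorem~2.1.5]{BB}. An \emph{arc} of $\si\in I_n$ is a $2$-cycle $(x\;y)$ with $x<y$. Its left end $x$ is an \emph{exceedance} and its right end $y$ a \emph{deficiency}, so $\si$ has $\exc(\si)$ arcs. For $k<l$,
\[
\si[k,l]=|\{\text{arcs $(x\;y)$ of $\si$}\mid x\leq k,\ y\geq l\}|.
\]
For $k\geq l$, symmetry gives $\si[k,l]=k-l+1+\si[l-1,k+1]$. To compare involutions, it therefore suffices to consider $k<l$. We write $s_i=(i\;\,i+1)$.

A \emph{free rise} of $\si$ is a pair $(i,j)$ with $i<j$ and $\si(i)<\si(j)$, such that no $x$ satisfies both $i<x<j$ and $\si(i)<\si(x)<\si(j)$. In terms of cycles, Incitti's description of the covers is as follows.

\begin{Lemma}[{\cite[Theorem~5.1]{Incitti}}]\label{cover}
We have $\si\cov\tau$ in $I_n$ if and only if $\si$ has a free rise $(i,j)$ such that, with $b=\si(i)$ and $v=\si(j)$, one of the following replacements turns $\si$ into $\tau$.
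\[
\begin{array}{c|c|c|c}
\text{Type}&\text{condition}&\text{cycles of }\si&\text{cycles of }\tau\\\hline
1&i=b<j=v&(i)(j)&(i\;j)\\
2&i=b<j<v&(i)(j\;v)&(i\;v)(j)\\
3&i<b<j=v&(i\;b)(j)&(i\;j)(b)\\
4&i<j<b<v&(i\;b)(j\;v)&(i\;v)(j\;b)\\
5&i<b<j<v&(i\;b)(j\;v)&(i\;v)(b)(j)\\
6&i<b<v<j&(i\;b)(v\;j)&(i\;v)(b\;j)
\end{array}
\]
\end{Lemma}

We call $(i,j)$ the \emph{rise} of the cover and $v$ its \emph{value}. Both are determined by the cover, since in every type
\begin{equation}\label{first}
\tau(x)=\si(x)\ \text{ for }x<i,\qquad \tau(i)=v>\si(i),\qquad \tau[i,v]=\si[i,v]+1.
\end{equation}
Incitti's labelling $\lambda$ assigns to each cover its rise. Tuples of integers are always ordered lexicographically.

\begin{Lemma}[{\cite[Theorems~5.2, 6.2, and 7.3]{Incitti}}]\label{Inc}
The poset $I_n$ is graded with rank function $\rho$, and $\lambda$ is an EL-labelling with exactly one decreasing $\si$-$\tau$-chain for all $\si<\tau$.
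\end{Lemma}

In particular, an interval of length two in $I_n$ has exactly two maximal chains.

Finally, it is convenient to count arcs instead of fixed points. We put
\[
m=\lfloor n/2\rfloor\quad\text{and}\quad K=\{(n-a)/2\mid a\in A-\{n\}\}\subseteq[m].
\]
Then $\hF=\{e\}\cup\{\si\in I_n\mid\exc(\si)\in K\}$, and $A$ is one-sided exactly when $K$ is empty or of the form $[1,k]$ or $[k,m]$.

\section{Proof of the main result}\label{proof}

The plan is to construct a new EL-labelling of $I_n$ such that, along every increasing chain, the number of arcs first weakly falls and then weakly rises. Along decreasing chains it does the opposite. The labelling then restricts to every $\Fs$, and its reverse restricts to every $\Fm$. For the converse, we find an interval that is a Boolean lattice with two complementary elements removed.

\begin{Defn}
A cover of Type~1 or~2 is an \emph{$f$-cover}, and any other cover is an \emph{$e$-cover}. (The letter records whether $i$ is a fixed point or an exceedance of $\si$.) If $\si\cov\tau$ has rise $(i,j)$ and value $v$, let
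\[
\La(\si,\tau)=\begin{cases}(0,i,j)&\text{for an $e$-cover,}\\(1,-v,-i)&\text{for an $f$-cover.}\end{cases}
\]
\end{Defn}

In this section and the next, ``increasing'' and ``decreasing'' refer to $\La$ unless another labelling is named. An increasing chain consists of $e$-covers with increasing rises, followed by $f$-covers with weakly decreasing values.

Different covers with the same lower element have different labels, because $j=\si(v)$. Consecutive covers in a chain also have different labels: after a cover with rise $(i,j)$, the pair $(i,j)$ is an inversion and $i$ is not a fixed point. Note also that an $f$-cover of value $v$ either creates an arc with right end $v$ or extends such an arc to the left, and changes no other arc.

The first lemma says that an arc acts as a barrier to increasing chains of $f$-covers.

\begin{Lemma}\label{block}
Let $\pi\cov\cdots\cov\tau$ be an increasing chain of $f$-covers, and suppose that $i<\pi(i)<v$. Then $\tau[i,v]=\pi[i,v]$.
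\end{Lemma}

\begin{proof}
Covers of value less than $v$ do not affect the entry $[i,v]$. The covers of value at least $v$ form an initial part of the chain, and none of them changes the arc $(i\;\pi(i))$. Suppose that one of them, with rise $(i',j')$ and value $v'\geq v$, affects the entry $[i,v]$. Then $i'\leq i<j'$, and $i'\neq i$ because $i'$ is a fixed point. Thus $i'<i<j'$ and $i'<\pi(i)<v'$, so the rise is not free, a contradiction.
\end{proof}

\begin{Lemma}\label{least}
Let $\si=\si_0\cov\si_1\cov\cdots\cov\tau$ be an increasing chain in $I_n$. If $\si\cov\alpha$ and $\La(\si,\alpha)<\La(\si,\si_1)$, then $\alpha\not\leq\tau$.
\end{Lemma}

\begin{proof}
Let $\si\cov\alpha$ have rise $(i,j)$ and value $v$. By \eqref{first}, it is enough to prove that $\tau[i,v]=\si[i,v]$.

\textbf{Case 1.} Suppose that $\si\cov\alpha$ is an $f$-cover. Then the chain consists of $f$-covers of value at most $v$. If the first had value $v$, its rise would be $(i',j)$ with $i'<i$, which is not free because $\si(i)=i$. Hence all the values are less than $v$, and $\tau[i,v]=\si[i,v]$.

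\textbf{Case 2.} Suppose that $\si\cov\alpha$ is an $e$-cover. The chain has three parts, each possibly empty. First come $e$-covers with rises $(i,j_1),\ldots,(i,j_t)$, where $j=j_0<j_1<\cdots<j_t$. Next come $e$-covers whose rises have first coordinate greater than $i$. These end at some $\pi$, and the remaining covers are $f$-covers. We claim that
\begin{equation}\label{inv}
i<\si_r(i)<v\quad\text{and}\quad i<\si_r(v)\leq j_r\qquad(0\leq r\leq t).
\end{equation}
This holds for $r=0$. Assume it for $r-1$. Then $\si_{r-1}$ takes the value $v>\si_{r-1}(i)$ at a position strictly between $i$ and $j_r$. Since $(i,j_r)$ is a free rise,
\[
i<\si_{r-1}(i)<\si_{r-1}(j_r)=\si_r(i)<v.
\]
The cover only changes the positions $i$, $\si_{r-1}(i)$, $\si_{r-1}(j_r)$, and $j_r$. Hence $\si_r(v)=\si_{r-1}(v)$ unless $v=j_r$. If $v=j_r$, the cover is of Type~6, and $\si_r(v)=\si_{r-1}(i)$ lies strictly between $i$ and $j_r$. This proves \eqref{inv}.

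By \eqref{first} and \eqref{inv}, $\pi$ agrees with $\si$ on $[i-1]$, and $i<\pi(i)<v$. Therefore $\pi[i,v]=\si[i,v]$, and Lemma~\ref{block} gives $\tau[i,v]=\pi[i,v]$.
\end{proof}

In the next proof, we examine Incitti's two chains at the first position where $\si$ and $\tau$ differ, as is done in \cite[Section~3]{Hansson}.

\begin{Lemma}\label{two}
Every interval $[\si,\tau]$ of length two in $I_n$ has an increasing $\si$-$\tau$-chain.
\end{Lemma}

\begin{proof}
Let $h$ be minimal with $\si(h)\neq\tau(h)$. By \eqref{first}, on any $\si$-$\tau$-chain, $h$ is the least first coordinate of a rise. So $h$ is the first coordinate of the first rise on the $\lambda$-increasing chain, and of the last rise on the $\lambda$-decreasing chain. In particular, $\si(h)\geq h$. If $\si(h)>h$, the $\lambda$-increasing chain begins with an $e$-cover, and is therefore increasing.

Suppose that $\si(h)=h$. Let $\si\cov\pi\cov\tau$ be the $\lambda$-decreasing chain, with rises $(i,j)>(h,j')$ and values $v$ and $v'$, respectively.

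\textbf{Case 1.} Let $i>h$. Then $\pi\cov\tau$ is an $f$-cover. If $\si\cov\pi$ is an $e$-cover, or if $v\geq v'$, the chain is increasing. So assume that both are $f$-covers and that $v<v'$. We have $h<i$ and $h<\pi(i)=v<v'$, and $(h,j')$ is a free rise of $\pi$. This forces $j'<i$, so $h<j'<i<j\leq v<v'$.

\textbf{Case 2.} Let $i=h$. Then $\si\cov\pi$ is an $f$-cover, and $h<j'<j\leq v=\pi(h)<v'$. Hence $\pi\cov\tau$ is of Type~4, and it replaces $(h\;v)(j'\;v')$ by $(h\;v')(j'\;v)$.

In both cases, $(h)$ and $(j'\;v')$ are cycles of $\si$. Replace them by $(h\;v')(j')$, and call the result $\pi'$. One passes from $\pi'$ to $\tau$ by creating an arc with right end $v$, or by extending that arc to the left. Its new left end is $i$ in Case~1 and $j'$ in Case~2, and this is a fixed point of $\pi'$. Thus $\si<\pi'<\tau$. Since the interval has length two, both relations are covers. By \eqref{first}, they are $f$-covers with values $v'>v$, so they form an increasing chain.
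\end{proof}

\begin{Prop}\label{label}
Both $\La$ and $-\La$ are EL-labellings of $I_n$.
\end{Prop}

\begin{proof}
By Lemma~\ref{least}, each step of an increasing $\si$-$\tau$-chain uses the least label that is available below $\tau$. So there is at most one such chain, and it precedes all other $\si$-$\tau$-chains. The lexicographically first $\si$-$\tau$-chain is increasing, since otherwise we could use Lemma~\ref{two} to replace two consecutive decreasing covers by increasing ones, and obtain an earlier chain. Thus $\La$ is an EL-labelling.

For $-\La$, we use the reversal argument of \cite{CCT} and \cite[Section~4]{Hansson}. As consecutive labels differ, the $(-\La)$-increasing chains are the $\La$-decreasing ones. By Theorem~\ref{EL}, the number of decreasing $\si$-$\tau$-chains is the same for all EL-labellings, so it is one by Lemma~\ref{Inc}. The lexicographically last $\si$-$\tau$-chain is decreasing: two consecutive increasing covers could be replaced by the other chain in the interval that they span, which would give a later chain.
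\end{proof}

\begin{Prop}\label{restrict}
If $\si<\tau$ in $\Fs$, the increasing $\si$-$\tau$-chain of $I_n$ lies in $\Fs$. If $\si<\tau$ in $\Fm$, the decreasing one lies in $\Fm$. Consequently, all covers in these posets are covers in $I_n$, every interval of $\Fs$ is EL-labelled by $\La$, and every interval of $\Fm$ is EL-labelled by $-\La$.
\end{Prop}

\begin{proof}
An $e$-cover never increases $\exc$, and an $f$-cover never decreases it. On the increasing chain the $e$-covers come first, so each of its elements $\pi$ satisfies $\exc(\pi)\leq\max(\exc(\si),\exc(\tau))$. On the decreasing chain the $f$-covers come first, so $\exc(\pi)\geq\min(\exc(\si),\exc(\tau))$. The rest follows from Proposition~\ref{label}.
\end{proof}

\begin{Remark}
The first sentence of this proof remains true if $\exc$ is replaced by the number of arcs contained in $[l]$, for any $l$. So, for arbitrary integers $k_1,\ldots,k_n$, the proposition extends to the set of involutions with at most $k_l$ arcs in $[l]$ for all $l$, and to the set with at least $k_l$ arcs in $[l]$ for all $l$.
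\end{Remark}

The poset $\Fm$ usually has many minimal elements, and we still have to label the covers that join them to $e$. Call $(j_1,\ldots,j_k)\in[n-1]^k$ \emph{spaced} if $j_{r+1}\geq j_r+2$ for all $r<k$.

\begin{Prop}\label{hat}
Let $a=n-2k$ with $k\geq1$, and let $P=\Fm\cup\{e\}$. The atoms of $P$ are the products $s_{j_1}\cdots s_{j_k}$ with $(j_1,\ldots,j_k)$ spaced. Label the cover from $e$ to such an atom by
\[
(-1,\ j_k+1,\ j_k,\ j_{k-1},\ \ldots,\ j_1),
\]
and label all other covers by $-\La$, padded with zeros. Then $P$ is graded, and this is an EL-labelling.
\end{Prop}

\begin{proof}
Let $\tau\in\Fm$, and let $C$ be the $(-\La)$-increasing $e$-$\tau$-chain in $I_n$. Its $f$-covers come first, and their values weakly increase. We claim that they are
\[
e\cov s_{i_1}\cov s_{i_1}s_{i_2}\cov\cdots\cov s_{i_1}\cdots s_{i_p}
\]
with $(i_1,\ldots,i_p)$ spaced. The first cover has this form. Suppose that $s_{i_1}\cdots s_{i_r}$ is followed by an $f$-cover with rise $(i,j)$ and value $v$. Then $(v,i)>(i_r+1,i_r)$. We cannot have $v=i_r+1$, as this gives $i<j=i_r$. So $v>i_r+1$, whence $v$ is a fixed point and the cover is of Type~1. The positions between the fixed points $i$ and $v$ are permuted among themselves, so freeness gives $i=v-1$. Since $i$ is a fixed point, $i\geq i_r+2$, and the claim follows.

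The $e$-covers do not increase $\exc$, so $p\geq\exc(\tau)\geq k$. Thus $\tau\geq s_{i_1}\cdots s_{i_k}$. All products of this form have rank $k$ in $I_n$. Hence they are the atoms of $P$, and $P$ is graded by Proposition~\ref{restrict}.

Only the intervals $[e,\tau]$ remain to be checked. An $e$-$\tau$-chain in $P$ with atom $s_{j_1}\cdots s_{j_k}$ can be refined to one in $I_n$ by inserting $s_{j_1},\,s_{j_1}s_{j_2},\ldots$ below the atom. The first $k$ covers of the refinement are $(-\La)$-increasing. The last of them has label $(-1,j_k+1,j_k)$, which differs from the next label. So the chain in $P$ is increasing for the given labelling if and only if its refinement is $C$. The part of $C$ above $s_{i_1}\cdots s_{i_k}$ lies in $P$ by Proposition~\ref{restrict}, so there is exactly one such chain.

To see that it is lexicographically first, it suffices to show that $i_r\leq j_r$ for all $r\leq k$ whenever $s_{j_1}\cdots s_{j_k}\leq\tau$ is an atom. If not, take the least $r$ with $j_r<i_r$. Then $(i_1,\ldots,i_{r-1},j_r)$ is spaced. A product of disjoint adjacent transpositions is below $\tau$ as soon as each factor is, so $s_{i_1}\cdots s_{i_{r-1}}s_{j_r}\leq\tau$. This contradicts the fact that $C$ is lexicographically first for $-\La$.
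\end{proof}

We turn to the negative results. They rest on a family of Boolean intervals; the involutions with Boolean lower intervals were characterised by Hultman and Vorwerk~\cite{HV}. We verify what we need directly.

Let $Z\subseteq[N-1]$ contain no two consecutive integers. Given $S\subseteq[N-1]$, consider a maximal run $[x,y]$ of consecutive integers in $S$, and let $z_1<\cdots<z_t$ be the elements of $Z$ strictly between $x$ and $y$. Divide the run into the overlapping \emph{pieces} $[x,z_1],[z_1,z_2],\ldots,[z_t,y]$; if $t=0$, the only piece is $[x,y]$. Let $\beta_Z(S)\in I_N$ have one arc $(p\;\,q+1)$ for each piece $[p,q]$ of each run. If $\xi$ is the indicator vector of $S$, extended by zeros, then
\begin{equation}\label{exc}
\exc(\beta_Z(S))=\sum_i\xi_i-\sum_i\xi_i\xi_{i+1}+\sum_{z\in Z}\xi_{z-1}\xi_z\xi_{z+1}.
\end{equation}

\begin{Lemma}\label{Boole}
The map $\beta_Z$ is an isomorphism from the lattice of subsets of $[N-1]$ onto the interval $[e,\beta_Z([N-1])]$ of $I_N$.
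\end{Lemma}

\begin{proof}
For $k<l$, the entry $\beta_Z(S)[k,l]$ counts the pieces that contain $[k,l-1]$. It is $0$ unless $[k,l-1]\subseteq S$ and $Z\cap[k+1,l-2]=\emptyset$. When these conditions hold, it is $2$ if $l=k+1$, $k\in Z$, and $k-1,k+1\in S$, and it is $1$ otherwise. So all entries are monotone in $S$, and $S=\{k\mid\beta_Z(S)[k,k+1]>0\}$. Hence $\beta_Z$ is an order embedding.

Let $\pi\leq\beta_Z([N-1])$. Associate the segment $[p,q]$ with each arc $(p\;\,q+1)$ of $\pi$, and let $S$ be the union of the segments. By the above, no segment has an element of $Z$ in its interior, and two segments can only meet in a single point of $Z$. Different segments have different left ends and different right ends. If $k,k+1\in S$, then some segment contains both, as $k+1$ cannot be both a deficiency and an exceedance. So the segments are the pieces of $S$, and $\pi=\beta_Z(S)$.
\end{proof}

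If $t\geq0$ and $N+2t\leq n$, we can \emph{pad} the elements of $I_N$ with $t$ arcs, by mapping $\pi$ to $\pi s_{N+1}s_{N+3}\cdots s_{N+2t-1}\in I_n$. This adds $t$ to $\exc$. It maps intervals isomorphically onto intervals, because an involution between two padded ones has no arc leaving $[N]$ and agrees with them outside $[N]$.

\begin{Prop}\label{band}
Suppose that $K=[k,k+w]$ with $k\geq2$, $w\geq1$, and $k+w<m$. Then $\FA$ has an open interval that is pure of dimension $w$ and homotopy equivalent to the sphere $S^{w-1}$. In particular, $\FA$ is not sequentially Cohen--Macaulay.
\end{Prop}

\begin{proof}
Let $N=2w+6$ and $U=\{5,7,\ldots,2w+5\}$. The involutions $\beta_\emptyset(\{1,3\}\cup T)$ with $T\subseteq\{2\}\cup U$ form a Boolean interval of rank $w+2$. Pad it with $k-2$ arcs, which is possible since $k+w+1\leq m$. The element indexed by $T$ then has $k+|T\cap U|-|T\cap\{2\}|$ arcs. So it lies in $\FA$ unless $T=\{2\}$ or $T=U$.

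The corresponding open interval of $\FA$ is thus obtained from a triangulation of $S^w$ by deleting two non-adjacent vertices. It is a deformation retract of the twice punctured sphere, and hence homotopy equivalent to $S^{w-1}$. It is pure of dimension $w$, because the deleted sets have different sizes and every Boolean interval of length at least two has at least two atoms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
Assume (i). If $K$ is empty or $K=[1,k]$, then $\hF=\Fs$ for some $a$, and (ii) follows from Proposition~\ref{restrict}. If $K=[k,m]$, it follows from Proposition~\ref{hat}.

If (ii) holds, then $\hF$ is pure and shellable, and hence Cohen--Macaulay. So is $\FA$, which is either $\hF$ or the link of $e$ in it.

If (iii) holds, then $\FA$ is graded. By Theorem~\ref{H}, either $A$ is one-sided or $K$ is as in Proposition~\ref{band}, and that proposition excludes the second alternative.
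\end{proof}

\section{Topology of the intervals}\label{topology}

The first part of Theorem~\ref{top} follows from shellability, as in the case of $F_n^0$ treated in \cite{CCT}. For the second part, we count decreasing chains.

\begin{proof}[Proof of Theorem~\ref{top}]
(a) Let $\Delta\subseteq\Delta'$ be the order complexes of $(\si,\tau)$ in the given poset and in $I_n$. Both are shellable and pure of the stated dimension, by Proposition~\ref{restrict} and Lemma~\ref{Inc}. Every face of codimension one in $\Delta'$ lies in exactly two facets. By a theorem of Danaraj and Klee~\cite{DK}, $\Delta$ is therefore a PL sphere if it has the same property, and a PL ball otherwise. Any two facets of $\Delta'$ are connected through faces of codimension one, so $\Delta$ has this property only when $\Delta=\Delta'$.

(b) We count the $e$-$\tau$-chains that are decreasing for the labelling in Proposition~\ref{hat}. They have length $\rho(\tau)-k+1$. Such a chain passes through an atom $\alpha=s_{j_1}\cdots s_{j_k}$, and continues along the $\La$-increasing $\alpha$-$\tau$-chain of $I_n$. Comparing the labels at $\alpha$, we see that the latter must consist of $f$-covers of value at most $j_k+1$. Call $\alpha\leq\tau$ \emph{good} if this is the case. A chain of $f$-covers starting at $\alpha$ stays in $\Fm$, so the chains to be counted correspond to the good atoms.

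Let $E$ be the set of the $c(\tau)$ deficiencies $v$ with $\tau([v])=[v]$. Its maximum is the largest deficiency of $\tau$. Put $V=\{j_1+1,\ldots,j_k+1\}$. We claim that $\alpha$ is good if and only if $\max E\in V\subseteq E$. Since $E$ contains no two consecutive integers, this gives $\binom{c(\tau)-1}{k-1}$ good atoms, and Theorem~\ref{EL} completes the proof.

Suppose that $\alpha$ is good. An $f$-cover preserves all deficiencies, and can only create one at its value. So the elements of $V$ are deficiencies of $\tau$, and $j_k+1=\max E$. For $v\in V$, Lemma~\ref{block} gives
\[
\tau[v,v+1]=\tau[v-1,v+1]=\alpha[v-1,v+1]=0,
\]
whence $v\in E$.

Conversely, suppose that $\max E\in V\subseteq E$. The increasing $e$-$\tau$-chain in $I_n$ begins with an $f$-cover, so it consists of $f$-covers. Each of them acts within one diagonal block of $\tau$, and freeness of its rise depends only on that block. Consider the block that ends at $v\in E$. As $v$ must become a deficiency and the values weakly decrease, the first cover in this block has value $v$. By freeness, it creates the arc $(v-1\;\,v)$. Now start from $\alpha$, omit these covers for $v\in V$, and perform the others in the same order. This gives an increasing $\alpha$-$\tau$-chain of $f$-covers of value at most $\max E$, so $\alpha$ is good.
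\end{proof}

To pass to type $B$, we follow Hultman~\cite{Hultman1} in using Smith's theorem: the fixed point set of a simplicial involution of a finite $\mathbb Z_2$-acyclic complex is $\mathbb Z_2$-acyclic, and in particular non-empty \cite[Chapter~III]{Bredon}.

\begin{proof}[Proof of Corollary~\ref{B}]
Let $P$ be $F_{2n}^{\leq a}$ or $F_{2n}^{\geq a}$, and let $\si<\tau$ in $P\cap I_n^B$. Conjugation by $w_0$ acts on the open interval $(\si,\tau)$ of $P$. The fixed point set is the order complex of the interval $(\si,\tau)$ of $P\cap I_n^B$. By Theorem~\ref{top}(a), this interval is therefore $\mathbb Z_2$-acyclic or equal to the corresponding interval of $I_n^B$. In particular, every cover in $P\cap I_n^B$ is a cover in $I_n^B$. The poset $I_n^B$ is graded and its open intervals are spheres \cite{Hultman1,Hultman2}. Hence every open interval of $P\cap I_n^B$ is pure of the same dimension as in $I_n^B$, and has no reduced $\mathbb Z_2$-homology below that dimension. The links in an order complex are joins of open intervals, so the result follows.
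\end{proof}

\section{The non-graded case}\label{ng}

We now prove Theorem~\ref{nonpure}. Part (a) uses the following test.

\begin{Lemma}\label{cocycle}
Let $\si<\omega<\tau$ in a poset $P$, and suppose that $(\si,\omega)$ and $(\omega,\tau)$ are non-empty antichains. Let $G$ be the graph on their union $V$ in which $x\in(\si,\omega)$ and $y\in(\omega,\tau)$ are adjacent when $(x,y)\neq\{\omega\}$. Let $\Gamma$ be the pure $2$-skeleton of $(\si,\tau)$. Suppose that two vertices in different components of $G$ are joined in $\Gamma$ by a path of length at least two, whose inner vertices lie outside $V\cup\{\omega\}$. Then $P$ is not sequentially Cohen--Macaulay over any field.
\end{Lemma}

\begin{proof}
Let $\chi$ be the indicator function of one of the two components, with $\chi(\omega)=0$. For an edge $x<y$ of $\Gamma$, put $\varphi(x,y)=\chi(y)-\chi(x)$ if $x,y\in V\cup\{\omega\}$, and $\varphi(x,y)=0$ otherwise.

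A triangle that contains $\omega$ lies in $V\cup\{\omega\}$, so $\varphi$ vanishes on its boundary. If any other triangle has two vertices $x<y$ in $V$, then its third vertex lies between them, as $x$ is minimal and $y$ is maximal in $(\si,\tau)$. Then $x$ and $y$ are adjacent in $G$, and $\varphi(x,y)=0$. So $\varphi$ is a cocycle. It takes the value $\pm1$ on the cycle obtained by closing the given path through $\omega$. Thus the two-dimensional complex $\Gamma$ has non-zero first homology over every field.
\end{proof}

\begin{Prop}\label{gap}
Let $q\geq3$ and $t\geq0$, and suppose that $\{r\in[q+1]\mid r+t\in K\}$ is $\{1,q,q+1\}$ or $\{1,2,q+1\}$. Then $\FA$ is not sequentially Cohen--Macaulay over any field.
\end{Prop}

\begin{proof}
Let $N=2q+2$, and let $O$ be the set of odd numbers in $[N-1]$. We work in $I_N$ and pad with $t$ arcs, which is possible since $q+1+t\leq m$. In each case, we apply Lemma~\ref{cocycle}.

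\textbf{Case 1.} Suppose that the set is $\{1,q,q+1\}$. Identify $S$ with $\beta_\emptyset(S)$, which has one arc for each run of $S$. Take $\si=\{3\}$, $\omega=O$, and $\tau=[N-1]$. In $\FA$, the interval $(\si,\omega)$ consists of the sets $x_i=O-\{i\}$ with $i\neq3$ odd, and $(\omega,\tau)$ consists of the sets $y_j=O\cup\{j\}$ with $j$ even. The only set other than $\omega$ between $x_i$ and $y_j$ is $y_j-\{i\}$. It has $q$ runs if $|i-j|=1$, and $q-1$ runs otherwise. So $x_i$ and $y_j$ are adjacent in $G$ only if $|i-j|=1$, and $y_2$ and $y_4$ lie in different components. The path
\[
y_2,\ \{2,3\},\ \{2,3,4\},\ \{3,4\},\ y_4
\]
lies in $\Gamma$. Indeed, its first edge forms a chain with $y_2-\{1\}$, its last edge with $y_4-\{5\}$, and each of the other two with $\{1,2,3,4\}$.

\textbf{Case 2.} Suppose that the set is $\{1,2,q+1\}$. Take $\si=\beta_\emptyset(O)$, $\omega=(1\;N)$, and $\tau=\omega s_2s_4\cdots s_{2q}$. For $k<l$, the entry $\tau[k,l]$ is $2$ if $k$ is even and $l=k+1$, and is $1$ otherwise. So the elements of $I_N$ between $\omega$ and $\tau$ are the products of $\omega$ with some of $s_2,s_4,\ldots,s_{2q}$. Those between $\si$ and $\omega$ are given by Lemma~\ref{Boole}. Hence, in $\FA$, the intervals $(\si,\omega)$ and $(\omega,\tau)$ consist of the elements $x_i=(1\;i)(i+1\;\,N)$ and $y_j=\omega s_j$, respectively, where $i,j\in\{2,4,\ldots,2q\}$.

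The interval $[x_i,y_j]$ has length two in $I_N$. For $i\neq j$, its middle elements are $\omega$ and $x_is_j$, and the latter has three arcs. So $x_i$ and $y_j$ are adjacent in $G$ only if $i=j$, and $y_2$ and $y_4$ lie in different components.

For $\emptyset\neq J\subseteq\{2,4,6\}$, let $\nu_J=\beta_Z(O\cup J)$, where $Z$ is any set with $J\subseteq Z\subseteq\{2,4,6\}$. This involution does not depend on $Z$, and it has $q+1$ arcs. The entries computed in the proof of Lemma~\ref{Boole} show that, for $j=2,4$,
\[
\si<\nu_{\{j\}}<\beta_{\{j\}}([N-1])<y_j\quad\text{and}\quad\nu_{\{j\}}<\nu_{\{2,4\}}<\nu_{\{2,4,6\}}<\tau.
\]
Here $\beta_{\{j\}}([N-1])$ has two arcs. So the path $y_2,\nu_{\{2\}},\nu_{\{2,4\}},\nu_{\{4\}},y_4$ lies in $\Gamma$.
\end{proof}

For part (b), we use two standard properties of EL-labellings (compare \cite[Section~5]{BW}).

\begin{Lemma}\label{long}
Let $\mu$ be an EL-labelling of a poset, and let $x<y$.
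\begin{enumerate}
\item[(a)] The increasing $x$-$y$-chain is a longest $x$-$y$-chain.
\item[(b)] Let $\alpha$ be an atom of $[x,y]$ that is not on this chain, and let $z$ cover $\alpha$ on the increasing $\alpha$-$y$-chain. Then $[x,z]$ has an atom $\alpha'$ with $\mu(x,\alpha')<\mu(x,\alpha)$.
\end{enumerate}
In particular, the atom on the increasing chain is the unique atom of $[x,y]$ with least label.
\end{Lemma}

\begin{proof}
Let $x_0\cov x_1\cov x_2$ be decreasing. The increasing $x_0$-$x_2$-chain has length at least two. Its first label is less than $\mu(x_0,x_1)$, for otherwise it would not be lexicographically first. This gives (b), since $x\cov\alpha\cov z$ must be decreasing. It also shows that any $x$-$y$-chain that is not increasing can be replaced by an earlier one that is at least as long, which gives (a).
\end{proof}

\begin{Prop}\label{isolated}
If $k\in K$ and $k-1,k+1\notin K$, where $k\geq8$ and $n-2k\geq9$, then $\hF$ is not EL-shellable.
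\end{Prop}

\begin{proof}
Let $N=25$, and consider the subsets of $[24]$ with indicator vectors
\[
x_1\,\bar1\,x_2\,x_3\,\bar1\,x_4\,x_5\,\bar1\,x_6\ \ 0\ \ y_1'\,y_1\,\bar1\,y_2\,y_2'\ \ 0\ \ 1\,z_1'\,\bar1\,z_1\,z_2\,\bar1\,z_2'\,1.
\]
Each letter is a variable with values in $\{0,1\}$, and $\bar1$ is a $1$ whose position belongs to $Z$; no other position does. Apply $\beta_Z$ and pad with $k-8$ arcs. This gives a Boolean interval of $I_n$, and we identify each of its elements with the set of variables that equal $1$. By \eqref{exc}, the number of arcs is $k+g$, where
\begin{align*}
g={}&x_1x_2-x_2x_3+x_3x_4-x_4x_5+x_5x_6\\
&+y_1y_2+y_1'(1-y_1)+y_2'(1-y_2)-z_1z_2-z_1'(1-z_1)-z_2'(1-z_2).
\end{align*}
A set belongs to $\hF$ if $g=0$, and does not if $g=\pm1$.

Suppose that $\hF$ has an EL-labelling. Each of the ten unprimed variables, regarded as a singleton, covers $\emptyset$ in $\hF$. Order these variables by the labels of these covers, breaking ties arbitrarily. Call $\{x_i,x_{i+1}\}$, $\{y_1,y_2\}$, and $\{z_1,z_2\}$ \emph{couples}. The \emph{sign} of a couple is the coefficient of its product in $g$. A variable is \emph{late} if it is the later member of some couple.

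We first show that $x_i$ is late for $2\leq i\leq5$. On the subsets of $X=\{x_{i-1},x_i,x_{i+1}\}$, we have $g=\pm x_i(x_{i-1}-x_{i+1})$. Thus $X$ covers $\{x_i\}$ in $\hF$, while there is a $\emptyset$-$X$-chain of length three through $\{x_{i-1},x_{i+1}\}$. By Lemma~\ref{long}, $x_{i-1}$ or $x_{i+1}$ precedes $x_i$.

Let $q$ be the earliest late variable. It is the later member of a couple $\{p,q\}$, of sign $\varepsilon$ say. Since $p$ is not late, this couple is $\{x_1,x_2\}$, $\{x_5,x_6\}$, $\{y_1,y_2\}$, or $\{z_1,z_2\}$. In these four cases, let $\{r_1,r_2\}$ be $\{x_4,x_5\}$, $\{x_2,x_3\}$, $\{x_2,x_3\}$, and $\{x_3,x_4\}$, respectively. Let $u$ be the later of $z_1,z_2$ if $\varepsilon=1$, and the later of $y_1,y_2$ if $\varepsilon=-1$. Let $u'$ be the corresponding primed variable. The variables $r_1$, $r_2$, and $u$ are late and different from $q$, so they come after $q$. On the subsets of $T=\{p,q,r_1,r_2,u,u'\}$,
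\[
g=\varepsilon\bigl(pq-r_1r_2-u'(1-u)\bigr).
\]
In particular, $T\in\hF$, and the atoms of $[\emptyset,T]$ are the five unprimed singletons. Only $p$ precedes $q$ among them.

By Lemma~\ref{long}, some longest $\{q\}$-$T$-chain begins with a cover $\{q\}\cov Y$ such that $p\in Y$. The sets $\{q,r_1\}$, $\{q,r_2\}$, and $\{q,u\}$ belong to $\hF$, and $\{p,q\}$ does not. Hence $Y=\{p,q,u'\}$. Between $Y$ and $T$ we have $g=\varepsilon(u-r_1r_2)$, so $(Y,T)$ consists of $Y\cup\{r_1\}$ and $Y\cup\{r_2\}$. The chain therefore has length three. But
\[
\{q\}<\{q,u\}<\{q,u,u'\}<\{q,u,u',r_1\}<T
\]
is a chain of length four in $\hF$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonpure}]
(a) The set $K$ has a maximal run of at least two consecutive integers. If this run is all of $K$, then Proposition~\ref{band} applies. Otherwise, $K$ has an element below or above the run. Take the nearest one on that side. Together with the two closest members of the run, it satisfies the hypothesis of Proposition~\ref{gap}.

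(b) Let $k=(n-a)/2$. If $k-1$ or $k+1$ belongs to $K$, use (a) and Theorem~\ref{EL}. If not, use Proposition~\ref{isolated}.
\end{proof}

Our results leave one case undecided. Suppose that $\FA$ is not graded and that no two members of $A-\{n\}$ differ by $2$, as for a single conjugacy class $F_n^a$ with $2\leq a\leq n-4$. Is $\FA$ sequentially Cohen--Macaulay, or even shellable? By Proposition~\ref{isolated}, an affirmative answer cannot in general come from an EL-labelling.

\end{document}
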